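\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumerate}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{exs}{Examples}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\I{{\mathbb{I}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\sS{{\mathsf{S}}}
\def\sL{{\mathsf{L}}}
\def\sR{{\mathsf{R}}}
\def\eps{\varepsilon}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Dihomeomorphisms of higher dimensional automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that homeomorphic abstraction of higher dimensional automata always implies trace equivalent abstraction, which Kahl proved for weakly regular HDAs. More generally, every dihomeomorphism that sends vertices to vertices induces a full embedding of fundamental categories that has both adjoints. The proof rests on a directed Hauptvermutung: after subdividing source and target, every dihomeomorphism between realisations of precubical sets maps cubes onto cubes by permuting coordinates. We deduce that a finite connected HDA with an initial state has a unique coarsest abstraction and that dihomeomorphism of finite precubical sets is decidable, with the complexity of graph isomorphism.
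\end{abstract}

\maketitle

\section*{Introduction}

A higher dimensional automaton (HDA) describes a concurrent system by a precubical set whose vertices are states, whose labelled edges are actions and whose cubes record which actions are independent \cite{vanGlabbeek}. Treating a sequence of actions as a single action amounts to merging cubes. Kahl \cite{weakmor} formalised this as homeomorphic abstraction: $\A \stackrel{\approx}{\to} \B$ means that the geometric realisations are related by a homeomorphism that respects labels and distinguished states and is a weak morphism, i.e.\ carries grids of cubes to grids of cubes. His main theorem \cite[thm.~4.9.1]{weakmor} says that $\A$ is then a trace equivalent abstraction of $\B$, written $\A \stackrel{\sim_t}{\to} \B$, provided that $\A$ is weakly regular. This hypothesis forbids squares whose two front edges or whose two back edges coincide \cite[sec.~3]{topabs}.

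In this paper, we remove the regularity hypothesis, and we show that the homeomorphism need not be assumed to respect cubes. It is enough that it is a dihomeomorphism, i.e.\ that it and its inverse preserve directed paths. The reason is a rigidity theorem, which is prepared in section \ref{secweights} and proved in section \ref{secdihomeo}. Call a homeomorphism a twist if it maps each cube onto a cube by permuting coordinates. We show that every dihomeomorphism between realisations of precubical sets becomes a twist once its source and target are subdivided (theorem \ref{haupt}). If it sends vertices to vertices, then only the source has to be subdivided (theorem \ref{rigid}). The precubical sets are arbitrary and may in particular be irregular, of infinite dimension or not locally finite. The undirected counterpart of this result, the Hauptvermutung for polyhedra, is false \cite{Milnor}.

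Section \ref{sectraces} is devoted to traces. A dihomeomorphism that sends vertices to vertices embeds the fundamental category of its source as a full subcategory that is both reflective and coreflective (theorem \ref{adjoints}). It follows that $\A \stackrel{\approx}{\to} \B$ implies $\A \stackrel{\sim_t}{\to} \B$ for all HDAs (theorem \ref{main}). In section \ref{seccoarse}, we determine how far abstraction can be carried. A dihomeomorphism class of finite precubical sets consists, up to twists, of the subdivisions of a single precubical set. If twists are admitted, then a finite HDA with a distinguished state in each component has a unique coarsest abstraction. Finally, dihomeomorphism of finite precubical sets is polynomially equivalent to graph isomorphism, whereas homeomorphism of finite polyhedra is undecidable \cite{Markov}.

Besides \cite{weakmor}, the closest earlier work is the comparison of combinatorial and continuous directed homotopy by Fajstrup \cite{Fajstrup}, Krishnan \cite{Krishnan} and Ziemia\'nski \cite{Ziemianski}. Ziemia\'nski's cube chain model of the space of directed paths between two vertices is valid for all precubical sets. Combined with the elementary proposition \ref{weakisref} below, it gives another way to remove weak regularity, and it also yields the invariance of the trace category under dihomeomorphism. Invariance under subdivision is also known for the homology graph \cite{hgraph} and for branching homology \cite{Gaucher}. These results concern invariants and homotopy classes. As far as we know, the description of the dihomeomorphisms themselves and the results of section \ref{seccoarse} are new. Our proofs use neither Kahl's theorem nor the comparison theorems.

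\section{Precubical sets and HDAs}

We fix the terminology, which is that of \cite{weakmor}.

\subsection{Precubical sets}

A \emph{precubical set} $P$ consists of sets $P_n$ $(n\geq 0)$ of \emph{cubes of degree $n$} and maps $d_i^\alpha\colon P_n\to P_{n-1}$ $(1\leq i\leq n,\ \alpha\in\{0,1\})$ such that $d_i^\alpha d_j^\beta=d_{j-1}^\beta d_i^\alpha$ for $i<j$. Cubes of degree $0$, $1$ and $2$ are \emph{vertices}, \emph{edges} and \emph{squares}. We call $P$ \emph{finite} if it has finitely many cubes. The \emph{interval} $\iv{a,b}$ has the vertices $a,\dots,b$ and an edge $[j-1,j]$ from $j-1$ to $j$ for $a<j\leq b$. The cubes of the tensor product $P\otimes Q$ are the pairs of cubes, with degrees added and faces taken in the appropriate factor. A \emph{grid} is a precubical set $\iv{0,k_1}\otimes\cdots\otimes\iv{0,k_n}$. For $x\in P_n$, we write $x_\sharp\colon\iv{0,1}^{\otimes n}\to P$ for the morphism that sends the top cube to $x$.

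\subsection{Geometric realisation}

The space $|P|$ is the quotient of $\coprod_n P_n\times[0,1]^n$ by the identifications $(d_i^\alpha x,u)\sim(x,\delta_i^\alpha u)$, where $\delta_i^\alpha$ inserts $\alpha$ in position $i$. It is a CW-complex, hence Hausdorff, and it is compact if and only if $P$ is finite. Each point has a unique \emph{normal form} $[x,u]$ with $u\in\op{0,1}^{\deg x}$. We regard vertices as points of $|P|$. Realisation preserves colimits, and a grid is realised as $[0,k_1]\times\cdots\times[0,k_n]$. Subsets of $\R^n$ are ordered coordinatewise.

\subsection{The fundamental category} \label{fundcat}

A \emph{path} in $P$ is a morphism $\iv{0,l}\to P$. \emph{Dihomotopy} is the smallest equivalence relation on paths that is compatible with concatenation and identifies the two paths of length $2$ around each square. It preserves length. The vertices and the dihomotopy classes of paths form the \emph{fundamental category} $\vec\pi_1(P)$. In a grid, paths with the same end points are dihomotopic \cite[3.5]{weakmor}, so the fundamental category of a grid is the poset of its vertices. We write $\min(P)$ and $\max(P)$ for the sets of vertices without incoming and without outgoing edges, respectively.

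\subsection{Higher dimensional automata}

Fix a monoid $M$. An \emph{HDA} $\A=(P,I,F,\lambda)$ consists of a precubical set $P$, sets $I,F\subseteq P_0$ of \emph{initial} and \emph{final states} and a map $\lambda\colon P_1\to M$ that agrees on opposite edges of squares. The label $\overline\lambda(\omega)$ of a path $\omega$ is the product of the labels of its edges. The \emph{trace category} $TC(\A)$ is the full subcategory of $\vec\pi_1(P)$ on $I\cup F\cup\min(P)\cup\max(P)$.

\subsection{Weak morphisms and abstraction} \label{weakdef}

Let $f\colon|P|\to|Q|$ be continuous with $f(P_0)\subseteq Q_0$. It is a \emph{weak morphism} if for every morphism $\chi\colon G\to P$ from a grid with positive side lengths there are such a grid $G'$ of the same dimension, a morphism $\chi'\colon G'\to Q$ and a homeomorphism $\phi\colon|G|\to|G'|$ that is an order isomorphism and satisfies $f\circ|\chi|=|\chi'|\circ\phi$. It is an \emph{elementary cubical dimap} if such a factorisation exists for the morphisms $\chi=x_\sharp$, with $\phi$ a permutation of coordinates followed by a product of increasing homeomorphisms. A \emph{cubical dimap} is a finite composite of elementary ones \cite[3.2]{weakeq}.

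A weak morphism sends a path $\omega$ to the unique path $f^\I(\omega)$ whose realisation is an increasing reparametrisation of $f\circ|\omega|$. This gives a functor $f_*\colon\vec\pi_1(P)\to\vec\pi_1(Q)$. Let $\A=(P,I,F,\lambda)$ and $\B=(Q,I',F',\lambda')$ be HDAs, and consider weak morphisms $f\colon|P|\to|Q|$ such that
\begin{equation} \label{hdamap}
f(I)=I',\qquad f(F)=F',\qquad \overline{\lambda'}\circ f^\I=\overline\lambda .
\end{equation}
One writes $\A\stackrel{\approx}{\to}\B$ if some such $f$ is a homeomorphism. One writes $\A\stackrel{\sim_t}{\to}\B$ if some such $f$ maps $\min(P)$ onto $\min(Q)$ and $\max(P)$ onto $\max(Q)$ and induces an isomorphism $TC(\A)\to TC(\B)$.

\section{Subdivisions and twists} \label{secweights}

This section provides the two kinds of maps from which all dihomeomorphisms will be built. We describe subdivisions by weights on hyperplanes. The weight $0$, which collapses a hyperplane, is needed in section \ref{seccoarse}. Hyperplanes and their collapses are borrowed from the theory of CAT(0) cube complexes \cite{Sageev, CapraceSageev}.

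\subsection{Hyperplanes and weights}

\emph{Parallelism} is the equivalence relation on $P_1$ generated by the pairs of opposite edges of squares. Its classes are the \emph{hyperplanes} of $P$, and $H(P)$ denotes their set. The edges in direction $i$ of a cube $x$ lie in one hyperplane, $E_i(x)$. The list of hyperplanes of $d_i^\alpha x$ is that of $x$ with the $i$th term deleted.

A \emph{weight} on $P$ is a map $k\colon H(P)\to\{0,1,2,\dots\}$. For $x\in P_n$, set $k_i(x)=k(E_i(x))$ and
\[G^k_x=\iv{0,k_1(x)}\otimes\cdots\otimes\iv{0,k_n(x)}.\]
Inserting the vertex $\alpha k_i(x)$ in position $i$ defines a \emph{face inclusion} $G^k_{d_i^\alpha x}\to G^k_x$. Let $P^k$ be the precubical set obtained by gluing the grids $G^k_x$ along the face inclusions. We write $\cl{x,c}$ for the image of a cube $c$ of $G^k_x$, and likewise for points of $|G^k_x|$. A vertex $v$ of $P$ gives the vertex $q_k(v)=\cl{v,()}$ of $P^k$. For the constant weight $1$, we have $P^1=P$.

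\begin{lem} \label{weights}
\begin{enumerate}[(i)]
\item The hyperplanes of $P^k$ correspond bijectively to the pairs $(E,j)$ with $E\in H(P)$ and $1\leq j\leq k(E)$. An edge $\cl{x,c}$ with $c_i=[j-1,j]$ lies in $(E_i(x),j)$.
\item Let $w$ be a weight on $P^k$, and set $m(E)=\sum_j w(E,j)$. Then there is an isomorphism $(P^k)^w\cong P^m$ that sends $q_wq_k(v)$ to $q_m(v)$ for all $v\in P_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The pair $(E_i(x),j)$ is unchanged by face inclusions and is the same for opposite edges of a square. It therefore depends only on the hyperplane of $\cl{x,c}$. Conversely, moving $c$ within $G^k_x$ shows that $\cl{x,c}$ is parallel to $\cl{e,[j-1,j]}$ for an edge $e\in E_i(x)$. If $e$ and $e'$ are opposite edges of a square $z$, then $\cl{e,[j-1,j]}$ and $\cl{e',[j-1,j]}$ come from parallel edges of $G^k_z$. Hence edges with the same pair are parallel.

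(ii) Every precubical set $X$ over $P^k$ inherits a weight from $w$. A morphism $X^w\to Y$ is the same as a morphism over $P^k$ from $X$ to the precubical set of pairs $(z\in P^k,\ G^w_z\to Y)$. So the functor $X\mapsto X^w$ preserves colimits, and $(P^k)^w$ is glued from the precubical sets $(G^k_x)^w$. If $x$ is an edge in $E$, then $(G^k_x)^w$ consists of intervals of lengths $w(E,1),\dots,w(E,k(E))$ joined end to end and is thus $G^m_x$. Since the tensor product preserves colimits in each variable, taking products gives $(G^k_x)^w\cong G^m_x$ for every $x$. These isomorphisms commute with the face inclusions and induce the required isomorphism.
\end{proof}

\subsection{Subdivision maps}

Let $k$ be a positive weight. Choose an increasing homeomorphism $\phi_E\colon[0,1]\to[0,k(E)]$ for each hyperplane $E$. The products of these maps are compatible with faces and so define a homeomorphism
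\[s\colon|P|\to|P^k|,\qquad s[x,u]=\cl{x,(\phi_{E_1(x)}(u_1),\dots,\phi_{E_n(x)}(u_n))}.\]
We call $s$ a \emph{subdivision map}. It is a subdivision in the sense of \cite[2.4]{weakmor}. On vertices it is $q_k$, which we use to regard $P_0$ as a subset of $P^k_0$.

For $0<j<k(E)$, the \emph{wall} $W(E,j)$ is the set of vertices $\cl{x,c}$ such that $E_i(x)=E$ and $c_i=j$ for some $i$. Face inclusions insert only extreme values, so if this condition holds for one representative of a vertex, it holds for all.

\begin{lem} \label{walls}
\begin{enumerate}[(i)]
\item The union of the walls is $P^k_0\setminus P_0$.
\item $W(E,j)$ is the set of targets of the edges in $(E,j)$ and also the set of sources of the edges in $(E,j+1)$.
\item Every vertex that is joined by an edge to a vertex of $W(E,j)$ is incident with an edge in $(E,j)$ or $(E,j+1)$.
\item An edge with source in $P_0$ lies in a hyperplane of the form $(E,1)$, and an edge with target in $P_0$ lies in one of the form $(E,k(E))$.
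\end{enumerate}
\end{lem}

\begin{proof}
A vertex $\cl{v,()}$ lies in no wall. A vertex $\cl{x,c}$ that lies in no wall comes from a corner of $G^k_x$ and so belongs to $P_0$. This proves (i). Statement (ii) follows from \ref{weights}(i), and (iv) follows from (i) and (ii). For (iii), represent the edge in a grid $G^k_x$. For some $i$ with $E_i(x)=E$, one of its ends has $i$th coordinate $j$. The other end then has $i$th coordinate $j-1$, $j$ or $j+1$.
\end{proof}

\subsection{Twists} \label{twists}

A permutation $\pi$ acts on tuples by $(\pi u)_{\pi(i)}=u_i$. A \emph{twist} is a homeomorphism $t\colon|P|\to|Q|$ such that for every $x\in P_n$ there are a cube $tx\in Q_n$ and a permutation $\pi_x$ with $t[x,u]=[tx,\pi_xu]$ for all $u\in[0,1]^n$.

By uniqueness of normal forms, $tx$ and $\pi_x$ are determined by $t$, the map $x\mapsto tx$ is bijective, $td_i^\alpha x=d^\alpha_{\pi_x(i)}tx$, and $\pi_{d_i^\alpha x}$ is the bijection that $\pi_x$ induces on the remaining coordinates. Conversely, any data with these properties define a twist. Inverses and composites of twists are twists. We write $P\asymp Q$ if there exists a twist $|P|\to|Q|$.

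A twist is an isomorphism on the underlying directed graphs and matches the boundaries of the squares. It therefore induces an isomorphism of fundamental categories and a bijection of hyperplanes, with $tE_i(x)=E_{\pi_x(i)}(tx)$. If $w$ is a weight on $Q$, then $\cl{x,a}\mapsto\cl{tx,\pi_xa}$ is compatible with the face inclusions and defines a twist
\begin{equation} \label{twistweight}
|P^{w\circ t}|\to|Q^w|\qquad\text{with}\qquad q_{w\circ t}(v)\mapsto q_w(tv)\quad(v\in P_0).
\end{equation}

\section{Dihomeomorphisms} \label{secdihomeo}

We show that every dihomeomorphism is composed of subdivision maps, a twist and inverses of subdivision maps. The starting point is that a line parallel to a coordinate axis is locally the only directed route between its points. This way of recognising extreme directions is familiar from the study of causal automorphisms \cite{Zeeman}. To use it in an arbitrary precubical set, we first construct local coordinates.

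\subsection{Refinement maps}

A \emph{directed path} in $|P|$ is a finite concatenation of maps $r\mapsto[x,\beta(r)]$, where $\beta$ is a continuous non-decreasing map from a compact interval to $[0,1]^{\deg x}$. A \emph{dihomeomorphism} is a homeomorphism $h\colon|P|\to|Q|$ such that $h$ and $h^{-1}$ preserve directed paths, i.e.\ an isomorphism of d-spaces \cite{Grandis}. A \emph{refinement map} is a dihomeomorphism that sends vertices to vertices.

\begin{prop} \label{weakisref}
Bijective weak morphisms and bijective cubical dimaps are refinement maps. In particular, so are subdivision maps and twists.
\end{prop}

\begin{proof}
Consider the following property of a continuous map $f\colon|P|\to|Q|$. For every $x\in P_n$, the cube $[0,1]^n$ is a finite union of boxes $B=\{u: a\leq u\leq b\}$ on each of which $f[x,u]=[y,\psi(u)]$ for some $y\in Q_n$ and some homeomorphism $\psi\colon B\to[0,1]^n$ that is an order isomorphism. Order isomorphisms between boxes preserve sub-boxes. Hence weak morphisms and elementary cubical dimaps have this property, and it is stable under composition.

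Let $f$ be bijective with this property. A non-decreasing path meets each box in a closed parameter interval, so $f$ preserves directed paths. Since $f$ is surjective, every cube of $Q$ is one of the cubes $y$ or an iterated face of one. The formula $f^{-1}[y,v]=[x,\psi^{-1}(v)]$ thus shows that $f^{-1}$ is continuous and preserves directed paths.
\end{proof}

\subsection{Tubes and local coordinates}

Let $0<\eps<\frac12$ and $J=\op{\eps,1-\eps}$. Call a number \emph{low} if it is less than $\eps$, \emph{middle} if it lies in $J$ and \emph{high} if it is greater than $1-\eps$. For $y\in Q_m$, the \emph{tube} $T=T_\eps(y)$ consists of the points $[z,v]\in|Q|$ such that every $v_i$ is low, middle or high and $y=z_\sharp(c)$, where $c_i$ is $0$, $[0,1]$ or $1$ in the three respective cases. This condition is open in $v$ and invariant under the identifications that define $|Q|$. So $T$ is open, and every representative of a point of $T$ satisfies the condition. The tube contains $[y,v]$ for all $v\in J^m$.

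A point $p\in T$ has $m$ middle coordinates, which we list in order as $\xi_1(p),\dots,\xi_m(p)$. Let $\mu_j(p,r)\in T$ be the point obtained by replacing the $j$th of them by $r\in J$, and set $\eta_j(p)=\mu_j(p,\frac12)$. These definitions do not depend on the representative of $p$. The maps $\xi_j$, $\mu_j$ and $\eta_j$ are continuous, because the open set $T$ carries the quotient topology and $J$ is locally compact. Since $p=\mu_j(\eta_j(p),\xi_j(p))$, the map $(\xi_j,\eta_j)$ is injective.

Let $[y',v']$ be the normal form of $p\in T$. Choose $\eps'\leq\eps$ so small that $p\in T'=T_{\eps'}(y')$, and let $\xi'_l$ be the middle coordinates of $T'$. On $T\cap T'$, the list $(\xi_j)$ arises from the list $(\xi'_l)$ by deleting the entries outside $J$. No entry of $v'$ equals $\eps$ or $1-\eps$, so the deleted positions are the same throughout a neighbourhood of $p$. The case $y=y'$ shows that the germs of the $\xi'_l$ at $p$ do not depend on $\eps'$. We call them the \emph{local coordinates at $p$}. We have also proved part (i) of the next lemma.

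\begin{lem} \label{tubes}
\begin{enumerate}[(i)]
\item The germs of $\xi_1,\dots,\xi_m$ at $p\in T$ are exactly the local coordinates at $p$ whose value at $p$ lies in $J$.
\item If $\gamma$ is a directed path in $T$, then $\xi_j\gamma$ is non-decreasing and $\mu_j(\gamma(-),r)$ is a directed path for each $r\in J$.
\item Suppose that $v\leq v'$ in $J^m$ differ in only one coordinate. Then every directed path in $T$ from $[y,v]$ to $[y,v']$ has the image $\{[y,v'']:v\leq v''\leq v'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
On a piece $r\mapsto[z,\beta(r)]$ of a directed path in $T$, no coordinate of $\beta$ takes the value $\eps$ or $1-\eps$. Each coordinate therefore stays low, middle or high. This gives (ii). For (iii), consider the sum of the low coordinates and the sum of the distances from $1$ of the high coordinates. Both are well-defined functions on $T$ and are monotone along directed paths. They vanish at both ends of the given path $\gamma$ and hence all along it. Thus $\gamma=[y,(\xi_1\gamma,\dots,\xi_m\gamma)]$, and (iii) follows from (ii).
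\end{proof}

\subsection{Thin paths}

We call a directed path $\gamma\colon[0,1]\to|Q|$ \emph{thin} if it is injective on $\op{0,1}$ and every $r\in\op{0,1}$ has the following property. There are an open neighbourhood $V$ of $\gamma(r)$ and an open interval $K\ni r$ such that for all $a<b$ in $K$, any two directed paths in $V$ from $\gamma(a)$ to $\gamma(b)$ have the same image. Dihomeomorphisms clearly preserve thin paths.

A \emph{line} is a path $r\mapsto[x,(u_1,\dots,u_{i-1},r,u_{i+1},\dots,u_n)]$ with constants $u_l\in[0,1]$. \emph{Lines are thin.} Indeed, after passing to a face of $x$, we may assume that the constants lie in $\op{0,1}$. Injectivity then follows from the uniqueness of normal forms, and by \ref{tubes}(iii) we may take $V=T_\eps(x)$ with $\eps$ small.

\begin{lem} \label{thin}
Let $\gamma$ be a thin path that maps a non-degenerate interval $L\subseteq[0,1]$ into $T=T_\eps(y)$, and let $1\leq j\leq\deg y$. Then exactly one of $\xi_j\gamma$ and $\eta_j\gamma$ is constant on $L$. If it is $\eta_j\gamma$, then $\xi_j\gamma$ is strictly increasing on $L$.
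\end{lem}

\begin{proof}
Let $r\in L$ not be an end point of $L$, and choose $V$ and $K\subseteq L$ as in the definition. Set $\Phi(a,b)=\mu_j(\gamma(a),\xi_j\gamma(b))$. Then $\Phi(a,a)=\gamma(a)$, and after shrinking $K$ we have $\Phi(K\times K)\subseteq V$. Let $a<b$ in $K$. By \ref{tubes}(ii), $\Phi$ sends the two routes from $(a,a)$ to $(b,b)$ along the boundary of $[a,b]^2$ to directed paths in $V$. These have the same image. Hence $\Phi(a,b)$ equals $\Phi(c,a)$ or $\Phi(b,c)$ for some $c$. In the first case $\xi_j\gamma(a)=\xi_j\gamma(b)$, and in the second $\eta_j\gamma(a)=\eta_j\gamma(b)$.

It follows that $\xi_j\gamma$ or $\eta_j\gamma$ is constant on $K$. Indeed, if $\xi_j\gamma$ separates two points of $K$, then $\eta_j\gamma$ takes the same value at both. Any third point is separated by $\xi_j\gamma$ from one of the two, so $\eta_j\gamma$ takes this value there as well.

As $\gamma$ is injective on $\op{0,1}$, the two maps are not both constant on any open interval. The open sets on which $\xi_j\gamma$ and $\eta_j\gamma$, respectively, are locally constant therefore partition $L$ minus its end points. By connectedness and continuity, exactly one of the maps is constant on $L$. If it is $\eta_j\gamma$, then $\xi_j\gamma$ is non-decreasing and constant on no open interval.
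\end{proof}

\subsection{The restriction of a dihomeomorphism to a cube} \label{restriction}

Let $h\colon|P|\to|Q|$ be a dihomeomorphism. Fix $x\in P_n$, and define $g\colon[0,1]^n\to|Q|$ by $g(u)=h[x,u]$. A \emph{patch} is a product $U=U_1\times\cdots\times U_n$ of non-empty intervals that are open in $[0,1]$, together with a tube $T_\eps(y)\supseteq g(U)$. Every $u\in[0,1]^n$ lies in patches for which $y$ is the cube in the normal form of $g(u)$ and $\eps$ is arbitrarily small.

\begin{lem} \label{patch}
Consider a patch and an index $1\leq j\leq\deg y$. Either $\xi_jg$ is constant on $U$, or there is an index $i$ such that, on $U$, $\xi_jg$ is a strictly increasing function of $u_i$ alone and $\eta_jg$ does not depend on $u_i$.
\end{lem}

\begin{proof}
Fix $i$. The maximal segments in $U$ in direction $i$ are parametrised by the connected space $\prod_{l\neq i}U_l$. Those on which $\xi_jg$ is not constant form an open set, and so do those on which $\eta_jg$ is not constant. Since $h$ sends lines to thin paths, these two sets are complementary by \ref{thin}. Hence either $\xi_jg$ is independent of $u_i$, or $\eta_jg$ is independent of $u_i$ and $\xi_jg$ is strictly increasing in $u_i$. The second case occurs for at most one $i$. Otherwise, since $g$ is injective on $\op{0,1}^n$, the continuous real function $\xi_jg$ would be injective on a two-dimensional rectangle.
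\end{proof}

In the second case of the lemma, we say that $i$ \emph{drives} $j$. An index $i$ drives at most one $j$, because $\xi_{l}=\xi_l\eta_j$ for $l\neq j$. Consequently, for each $u\in[0,1]^n$, at most one local coordinate at $g(u)$ varies when $u$ is moved slightly in direction $i$. Let $\theta_i(u)\in\op{0,1}$ be its value at $g(u)$, and set $\theta_i(u)=0$ if there is no such local coordinate. By \ref{tubes}(i), the following holds on every patch:
\begin{equation} \label{theta}
\theta_i=\xi_jg\ \text{ if $i$ drives $j$},\qquad \theta_i(U)\cap J=\emptyset\ \text{ if $i$ drives no index}.
\end{equation}

\begin{lem}
There are functions $\theta_E\colon[0,1]\to[0,1]$ $(E\in H(P))$ such that $\theta_i(u)=\theta_{E_i(x)}(u_i)$ for all $x$, $i$ and $u$.
\end{lem}

\begin{proof}
Let $r\in[0,1]$ and $a\in\op{0,1}$. Cover the slice $\{u:u_i=r\}$ by patches with $a\in J$. By \eqref{theta} and \ref{patch}, the equation $\theta_i(u)=a$ holds at all or at none of the points of the slice in such a patch. As the slice is connected, it holds at all or at none of the points of the slice. So $\theta_i(u)$ depends only on $u_i$.

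By definition, $\theta_i(u)$ is determined by the germ at $u_i$ of the image under $h$ of the line through $u$ in direction $i$. The edges of $x$ in direction $i$ are such lines. Hence each of these edges has the same function as $(x,i)$. Applied to squares, this shows that parallel edges have the same function.
\end{proof}

\begin{prop} \label{grid}
For every hyperplane $E$, the function $\theta_E$ has finitely many zeros. Let $0=r^E_0<\dots<r^E_{k(E)}=1$ be these zeros together with $0$ and $1$.
\begin{enumerate}[(i)]
\item The restriction of $\theta_E$ to $\op{r^E_{j-1},r^E_j}$ extends to a continuous, strictly increasing map $\theta_{E,j}\colon[r^E_{j-1},r^E_j]\to[0,1]$.
\item Let $x\in P_n$, $E_i=E_i(x)$ and $B=\prod_i[r^{E_i}_{j_i-1},r^{E_i}_{j_i}]$. Then there is a cube $y$ of $Q$ such that $h[x,u]=[y,\psi(u)]$ on $B$, where the coordinates of $\psi(u)$ are, in a fixed order, the $n$ numbers $\theta_{E_i,j_i}(u_i)$ and $\deg y-n$ constants in $\op{0,1}$.
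\item For $0<j<k(E)$, we have $\theta_{E,j}(r^E_j)=1$ and $\theta_{E,j+1}(r^E_j)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e\in E$. The directed path $r\mapsto h[e,r]$ consists of finitely many pieces $[y,\beta(r)]$. Cut them where a coordinate of $\beta$ leaves $0$ or reaches $1$, and delete the coordinates that are constantly $0$ or $1$. Then $[y,\beta(r)]$ is in normal form for $r$ inside each piece, and the local coordinates along the path are the $\beta_l$. By injectivity, one of them varies near $r$. So $\theta_E$ vanishes at most at the ends of the pieces.

Let $u$ be a point of the open box $O=\prod_i\op{r^{E_i}_{j_i-1},r^{E_i}_{j_i}}$, and let $[y,v]$ be the normal form of $g(u)$. Choose a patch with $u\in U\subseteq O$ and tube $T_\eps(y)$. Since $\theta_i(u)\neq0$, every $i$ drives an index $l(i)$. The map $l$ is injective by \ref{patch}. Changing $u_i$ within $U$ leaves $\eta_{l(i)}g$ fixed, so it changes only the $l(i)$th middle coordinate of $g$. By \eqref{theta}, this coordinate is $\theta_{E_i}(u_i)$. Changing one variable at a time, we find that $g(u')=[y,\psi(u')]$ for all $u'\in U$, where $\psi_{l(i)}(u')=\theta_{E_i}(u'_i)$ and the other coordinates are those of $v$. We also see that $\theta_{E_i}$ is continuous and strictly increasing on $U_i$. Taking for $x$ an edge, we obtain (i).

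The expression $[y,\psi(u')]$ is a normal form. So $y$, $l$ and the constants are locally constant on $O$ and hence constant. By continuity, the formula extends to $B$. This proves (ii).

Suppose that one of the two values in (iii) is a number $a\in\op{0,1}$. Choose a patch for $e$ around $r^E_j$ with $a\in J$. Then $\theta_E$ takes values in $J$ on this patch, and \eqref{theta} gives $\theta_E(r^E_j)\neq0$, a contradiction. So both values lie in $\{0,1\}$, and (iii) follows from (i).
\end{proof}

\subsection{The structure of dihomeomorphisms} \label{structure}

We treat refinement maps first and deduce the general case from them.

\begin{theor} \label{rigid}
Let $P$ and $Q$ be arbitrary precubical sets. For a map $f\colon|P|\to|Q|$, the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is a refinement map;
\item $f=t\circ s$ for a subdivision map $s\colon|P|\to|P^k|$ and a twist $t\colon|P^k|\to|Q|$;
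\item $f$ is a bijective cubical dimap.
\end{enumerate}
\end{theor}

\begin{proof}
Subdivision maps and twists are elementary cubical dimaps, so (ii) implies (iii). By \ref{weakisref}, (iii) implies (i).

Assume (i), and apply \ref{grid} to $f$. The ends of an edge in $E$ are sent to vertices, which forces $\theta_{E,1}(0)=0$ and $\theta_{E,k(E)}(1)=1$. By \ref{grid}(iii), each $\theta_{E,j}$ is therefore a homeomorphism onto $[0,1]$. Fix $x\in P_n$. The number of constants for a box $B$ in \ref{grid}(ii) is now the degree of the normal form of $f[x,u]$ at any corner $u$ of $B$. It is thus the same for boxes with a common corner, and it is $0$ for the box that contains the origin. Hence there are no constants for any box.

Define $\phi_E=j-1+\theta_{E,j}$ on $[r^E_{j-1},r^E_j]$, and let $s$ be the corresponding subdivision map. By \ref{grid}(ii), the homeomorphism $t=f\circ s^{-1}$ maps each top cube of each grid $G^k_x$ onto a cube of $Q$ by a permutation of coordinates. All other cubes of $P^k$ are iterated faces of these, so $t$ is a twist.
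\end{proof}

\begin{theor} \label{haupt}
Let $P$ and $Q$ be arbitrary precubical sets. A map $h\colon|P|\to|Q|$ is a dihomeomorphism if and only if there are subdivision maps $s\colon|P|\to|P^k|$ and $s'\colon|Q|\to|Q^l|$ such that $s'\circ h\circ s^{-1}$ is a twist.
\end{theor}

\begin{proof}
The condition is sufficient by \ref{weakisref}. Let $h$ be a dihomeomorphism. With the notation of \ref{grid}, choose a subdivision map $s\colon|P|\to|P^k|$ such that $\phi_E(r^E_j)=j$ for all $E$ and $j$. If $h[x,u]$ is a vertex, then it has no local coordinates, and so $\theta_{E_i(x)}(u_i)=0$ for all $i$. It follows that $s[x,u]$ is a vertex. Thus $s\circ h^{-1}$ is a refinement map. By \ref{rigid}, $s\circ h^{-1}=t\circ s'$ for a subdivision map $s'$ and a twist $t$, and then $s'\circ h\circ s^{-1}=t^{-1}$.
\end{proof}

\begin{exs}
(i) The inverse of $h$ must be required to preserve directed paths. The torus $\R^2/\Z^2$ is the realisation of a precubical set with one vertex, two edges and one square. The homeomorphism $(a,b)\mapsto(a+b,b)$ fixes the vertex and preserves directed paths, but it sends an edge to the diagonal.

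(ii) Twists cannot be dispensed with. As in \cite[3.2]{weakeq}, let $Y$ consist of two squares $a$ and $b$ glued by $d^1_1a=d^0_2b$. Exchanging the coordinates of $b$ gives a twist from $Y$ to $\iv{0,2}\otimes\iv{0,1}$, so there is a refinement map from the square $\iv{0,1}^{\otimes2}$ to $Y$. The only morphisms from two-dimensional grids with positive side lengths to $Y$ are $a_\sharp$ and $b_\sharp$. Hence this refinement map is not a weak morphism.
\end{exs}

\section{Traces} \label{sectraces}

We now compare the fundamental categories of the source and the target of a refinement map. The adjoints are obtained by rounding the vertices of each grid up or down. Similar rounding maps from a subdivision are used in cubical approximation \cite{Krishnan}. For the role of reflective and coreflective subcategories as models of a fundamental category, see \cite{Grandis}.

\subsection{The induced functor}

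Let $f=t\circ s$ be a refinement map, factored as in \ref{rigid}. Given a path $\omega$ in $P$, let $f^\I(\omega)$ be obtained by replacing each edge $e$ by the path $G^k_e\to P^k$ and then applying $t$. Its realisation is an increasing reparametrisation of $f\circ|\omega|$. This characterises $f^\I(\omega)$, since a path is determined by its source and the sequence of open edges it traverses. Hence $f^\I$ is compatible with composition and agrees with the map of \ref{weakdef} if $f$ is a weak morphism. By \ref{fundcat} and \ref{twists}, $f^\I$ preserves dihomotopy and so induces a functor $f_*$.

\begin{theor} \label{adjoints}
For every refinement map $f\colon|P|\to|Q|$, the functor $f_*\colon\vec\pi_1(P)\to\vec\pi_1(Q)$ is fully faithful. It has a left adjoint $\sL$ and a right adjoint $\sR$ such that $\sL f_*=\sR f_*=id$.
\end{theor}

\begin{proof}
Twists induce isomorphisms, so we may assume that $f$ is a subdivision map $|P|\to|P^k|$. A functor on a fundamental category is an assignment of objects to vertices and morphisms to edges under which the boundary of each square commutes. Colimits of precubical sets are formed degreewise. Hence a functor on $\vec\pi_1(P^k)$ is the same as a family of functors on the posets $\vec\pi_1(G^k_x)$ that is compatible with the face inclusions. The same holds for natural transformations, which are functors to an arrow category. These remarks also apply to $P=P^1$.

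For $x\in P_n$, define monotone maps $\sS_x\colon\vec\pi_1(G^1_x)\to\vec\pi_1(G^k_x)$ and $\sL_x,\sR_x\colon\vec\pi_1(G^k_x)\to\vec\pi_1(G^1_x)$ by
\[\sS_x(a)_i=k_i(x)a_i,\qquad \sL_x(c)_i=\lceil c_i/k_i(x)\rceil,\qquad \sR_x(c)_i=\lfloor c_i/k_i(x)\rfloor.\]
They commute with the face inclusions and satisfy
\[\sL_x\sS_x=\sR_x\sS_x=id,\qquad \sS_x\sR_x\leq id\leq\sS_x\sL_x.\]
We obtain functors $\sS$, $\sL$ and $\sR$ with $\sL\sS=\sR\sS=id$ and natural transformations $\tau\colon\sS\sR\to id$ and $\tau'\colon id\to\sS\sL$. The transformations $\tau\sS$, $\sR\tau$, $\tau'\sS$ and $\sL\tau'$ are identities, because their components come from endomorphisms in posets. These are the triangle identities for an adjunction $\sS\dashv\sR$ with identity unit and an adjunction $\sL\dashv\sS$ with identity counit. In particular, $\sS$ is fully faithful. Finally, $\sS=f_*$, since the two functors agree on vertices and edges.
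\end{proof}

\subsection{Maximal and minimal vertices}

\begin{prop} \label{minmax}
A refinement map $f\colon|P|\to|Q|$ maps $\max(P)$ onto $\max(Q)$ and $\min(P)$ onto $\min(Q)$.
\end{prop}

\begin{proof}
We may again assume that $f$ is a subdivision map. Let $v'\in\max(P^k)$. The morphism $\tau'\colon v'\to\sS\sL v'$ has length $0$, so $v'=f(v)$ for $v=\sL v'$. An edge leaving $v$ would give one leaving $v'$, so $v\in\max(P)$. Conversely, let $v\in P_0$, and suppose that an edge of $P^k$ leaves $f(v)$. By \ref{walls}(iv), it is of the form $\cl{x,c}$ with $c_i=[0,1]$ for some $i$. Therefore $\sL$ sends it to an edge leaving $v$, and $v\notin\max(P)$. For minimal vertices, use $\sR$ and $\tau$ in the same way.
\end{proof}

\subsection{Homeomorphic abstraction and trace equivalence}

Let $\A=(P,I,F,\lambda)$ and $\B=(Q,I',F',\lambda')$ be arbitrary HDAs.

\begin{theor} \label{main}
\begin{enumerate}[(i)]
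\item If $\A\stackrel{\approx}{\to}\B$, then $\A\stackrel{\sim_t}{\to}\B$.
\item For every dihomeomorphism $h\colon|P|\to|Q|$ with $h(I)=I'$ and $h(F)=F'$, there is an isomorphism $TC(\A)\cong TC(\B)$ that is given by $h$ on objects. If $h$ is a refinement map, then $h_*$ restricts to such an isomorphism.
\end{enumerate}
\end{theor}

\begin{proof}
Suppose that the map $h$ in (ii) is a refinement map. By \ref{minmax}, it maps the objects of $TC(\A)$ bijectively to those of $TC(\B)$, and by \ref{adjoints}, $h_*$ is fully faithful. This proves the last assertion. Together with \ref{weakisref} and \ref{minmax}, it also proves (i).

For a general $h$, take $s\colon|P|\to|P^k|$ as in \ref{haupt}. Then $s$ and $s\circ h^{-1}$ are refinement maps. By the same argument, they identify $TC(\A)$ and $TC(\B)$ with the full subcategory of $\vec\pi_1(P^k)$ on $s(I\cup F)\cup\min(P^k)\cup\max(P^k)$.
\end{proof}

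\begin{rems}
(i) By \cite[thm.~3.9.1]{weakmor}, $\A\stackrel{\sim_t}{\to}\B$ yields a bijection of trace languages if $\A$ is stable and $\B$ is stable and deterministic, in the terminology of that paper. This conclusion now holds for every homeomorphic abstraction between such HDAs.

(ii) By \ref{haupt}, whatever is invariant under subdivision maps and twists is invariant under all dihomeomorphisms. An example is the homology graph. It is invariant under subdivision by \cite{hgraph}, and it is defined in terms of singular homology, precubical subsets and paths, all of which are preserved by twists.
\end{rems}

\section{Coarsest abstractions} \label{seccoarse}

By \ref{haupt}, dihomeomorphic precubical sets have a common refinement. In this last section, we show that finite ones also have a common abstraction, and we derive canonical forms for precubical sets and HDAs.

\subsection{Common abstractions} \label{commonsetup}

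Let $P$ and $Q$ be finite, and let $h\colon|P|\to|Q|$ be a dihomeomorphism. Choose a twist $|P^k|\to|Q^l|$ as in \ref{haupt}, and use it to identify the vertices, edges and hyperplanes of $Q^l$ with those of $R=P^k$. Then $P_0$ and $Q_0$ are subsets of $R_0$, and $V=P_0\cap Q_0$ is the set of vertices of $P$ that $h$ sends to vertices.

The set $H(R)$ is partitioned into the \emph{$P$-blocks} $\{(E,1),\dots,(E,k(E))\}$, $E\in H(P)$, and likewise into \emph{$Q$-blocks}. A \emph{cluster} is a class of the equivalence relation generated by these two partitions.

\begin{prop} \label{common}
There are a finite precubical set $S$ and refinement maps $f\colon|S|\to|P|$ and $f'\colon|S|\to|Q|$ such that $V\subseteq f(S_0)$ and the number of hyperplanes of $S$ is the number of clusters.
\end{prop}

\begin{proof}
Call two weights $w$ and $w'$ on $R$ equivalent if some twist $|R^w|\to|R^{w'}|$ sends $q_w(v)$ to $q_{w'}(v)$ for all $v\in V$. By \ref{weights}(ii), weights with the same sum on each $P$-block are equivalent. By \eqref{twistweight} and \ref{weights}(ii), so are weights with the same sum on each $Q$-block. We may therefore move one unit of weight between two hyperplanes of a block without changing the equivalence class. Passing the unit along a chain of blocks, we may move it between any two hyperplanes of a cluster. Since $H(R)$ is finite, weights with the same sum on each cluster are equivalent.

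Let $c$ be a weight on $R$ with sum $1$ on each cluster, and set $S=R^c$. By \ref{weights}(i), the hyperplanes of $S$ correspond to the clusters. Let $w$ be a weight on $R$ with sum $1$ on each $P$-block. Its sums on the clusters define a positive weight $m$ on $S$. By \ref{weights}(ii), $S^m\cong R^{w'}$ for a weight $w'$ with the same cluster sums as $w$, and $R^w\cong P^1=P$. Let $f$ be the composite
\[|S|\to|S^m|\cong|R^{w'}|\to|R^w|\cong|P|,\]
where the first arrow is a subdivision map and the second is a twist given by the equivalence of $w'$ and $w$. It is a refinement map and sends $q_c(v)$ to $v$ for $v\in V$. The map $f'$ is constructed in the same way from the $Q$-blocks.
\end{proof}

\begin{lem} \label{nocycle}
Suppose that every $Q$-block is contained in a $P$-block and that $V$ meets every connected component of $R$. Then $h$ is a refinement map.
\end{lem}

\begin{proof}
Suppose that there is a vertex $v\in P_0\setminus Q_0$. By \ref{walls}(i), $v$ lies in a wall $W(D,j)$ of $Q^l$. By \ref{walls}(ii), it is the target of an edge in $(D,j)$ and the source of an edge in $(D,j+1)$. These two hyperplanes lie in one $Q$-block and hence in the $P$-block of a single $E\in H(P)$. Since $v\in P_0$, \ref{walls}(iv) gives $(D,j)=(E,k(E))$ and $(D,j+1)=(E,1)$.

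Let $N$ be the set of vertices that are incident with an edge in one of $(E,1),\dots,(E,k(E))$. By \ref{walls}(ii), $N$ is the union of the wall $W(D,j)$ of $Q^l$ and the walls $W(E,i)$ $(0<i<k(E))$ of $P^k$. So $N\cap V=\emptyset$ by \ref{walls}(i), and every neighbour of a vertex in $N$ lies in $N$ by \ref{walls}(iii). The component of $v$ thus misses $V$, a contradiction.
\end{proof}

\subsection{The coarsest abstraction of an HDA}

A \emph{refinement map of HDAs} is a refinement map that satisfies \eqref{hdamap}. By \ref{rigid}, such a map is what defines homeomorphic abstraction when cubical dimaps are used in place of weak morphisms.

\begin{theor} \label{coarsest}
Let $\B$ be a finite HDA in which every connected component contains an initial or a final state. Then there is a refinement map of HDAs $f\colon\A\to\B$ such that for every refinement map of HDAs $g\colon\C\to\B$, the map $g^{-1}\circ f$ is a refinement map of HDAs $\A\to\C$. The HDA $\A$ is unique up to a twist that preserves labels and initial and final states.
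\end{theor}

\begin{proof}
Write $\B=(X,I',F',\lambda')$. Among the refinement maps $f\colon|P|\to|X|$ with $I'\cup F'\subseteq f(P_0)$, choose one for which $P$ has as few hyperplanes as possible. Note that $P$ is finite by compactness. Set $I=f^{-1}(I')$, $F=f^{-1}(F')$ and $\lambda(e)=\overline{\lambda'}(f^\I(e_\sharp))$. If $f=t\circ s$ as in \ref{rigid} and $e\in E$, then the $j$th edge of $f^\I(e_\sharp)$ lies in the hyperplane $t(E,j)$. Since $\lambda'$ is constant on hyperplanes, so is $\lambda$. Thus $\A=(P,I,F,\lambda)$ is an HDA, and $f$ satisfies \eqref{hdamap}.

Let $g\colon\C\to\B$ be given, let $Q$ and $\lambda''$ be the precubical set and the labelling of $\C$, and apply \ref{commonsetup} to $h=g^{-1}\circ f$. The set $V$ contains $I\cup F$ and so meets every component. For $S$ as in \ref{common}, the composite $|S|\to|P|\to|X|$ is one of the maps among which $f$ was chosen. Hence there are at least as many clusters as $P$-blocks. This means that every $Q$-block lies in a $P$-block, and $h$ is a refinement map by \ref{nocycle}. It is bijective on initial and on final states, and
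\[\overline{\lambda''}\circ h^\I=\overline{\lambda'}\circ g^\I\circ h^\I=\overline{\lambda'}\circ f^\I=\overline\lambda.\]

If $g$ has the same property as $f$, then $h$ is bijective on vertices. By \ref{walls}(i), the weight in the factorisation \ref{rigid} of $h$ is then $1$. The subdivision map in this factorisation acts as the identity on paths, so the twist satisfies \eqref{hdamap}.
\end{proof}

\begin{exs}
(i) The condition on the components is necessary. Over the free monoid on $\{a,b\}$, a directed cycle with two edges labelled $a$ and $b$ and no distinguished state refines both a loop labelled $ab$ and a loop labelled $ba$. These loops refine no common HDA.

(ii) Finiteness is necessary. In any abstraction of an infinite directed ray whose origin is the only distinguished state, the first two edges can still be merged.

(iii) The theorem is false for weak morphisms. The twist from $Y$ to $\iv{0,2}\otimes\iv{0,1}$ in \ref{structure} is a weak morphism. So, with trivial labels and the origin as the only distinguished state, both $Y$ and the square are homeomorphic abstractions of $\iv{0,2}\otimes\iv{0,1}$. A homeomorphic abstraction of the square is a square, and no weak morphism maps a square onto $|Y|$.
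\end{exs}

\subsection{Classification up to dihomeomorphism}

We call a finite precubical set $P$ \emph{reduced} if $P\asymp S^k$ with $k$ positive implies $k=1$.

\begin{theor} \label{reduced}
For every finite precubical set $P$, there is a reduced precubical set $S$, unique up to twist, such that $|S|$ is dihomeomorphic to $|P|$. A precubical set $Q$ has a realisation dihomeomorphic to $|P|$ if and only if $Q\asymp S^k$ for a positive weight $k$.
\end{theor}

\begin{proof}
Choose $S$ with as few hyperplanes as possible such that $|S|$ is dihomeomorphic to $|P|$. By \ref{weights}(i), $S$ is reduced. Suppose that $|Q|$ is dihomeomorphic to $|S|$. Then $Q$ is finite, and by \ref{common} and \ref{rigid} there are a precubical set $X$ and positive weights $k$ and $l$ with $Q\asymp X^k$ and $S\asymp X^l$. As $S$ is reduced, $l=1$. So $X\asymp S$, and $Q\asymp S^k$ by \eqref{twistweight}. If $Q$ is reduced as well, then $k=1$, which gives uniqueness. The converse follows from \ref{weakisref}.
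\end{proof}

In the final theorem, a finite precubical set is given by the list of its cubes and the table of its face maps.

\begin{theor}
It is decidable whether two finite precubical sets have dihomeomorphic realisations. This problem is equivalent to graph isomorphism under polynomial time Turing reductions.
\end{theor}

\begin{proof}
We first reduce the relation $\asymp$ to graph isomorphism. Encode $P$ as a relational structure whose elements are the cubes $x$ and the pairs $(x,i)$ with $1\leq i\leq\deg x$. Its relations are the graphs of the partial maps
\[(x,i)\mapsto x,\qquad (x,i)\mapsto d_i^\alpha x,\qquad ((x,i),(x,j))\mapsto(d_i^\alpha x,j')\quad(j\neq i),\]
where $\alpha\in\{0,1\}$, $j'=j$ for $j<i$ and $j'=j-1$ for $j>i$. By \ref{twists}, the isomorphisms between such structures are exactly the data of twists. Isomorphism of finite relational structures reduces to graph isomorphism in polynomial time \cite{Miller}.

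By \ref{reduced}, it now suffices to compute a reduced precubical set dihomeomorphic to $P$, using tests for $\asymp$. For distinct $D,D'\in H(P)$, let $c$ be the weight that is $0$ on $D'$ and $1$ elsewhere. Let $k$ be the weight on $P^c$ that is $2$ on $(D,1)$ and $1$ elsewhere. We claim that $P$ fails to be reduced if and only if $(P^c)^k\asymp P$ for some $D$ and $D'$. The condition is sufficient by definition. Conversely, let $P\asymp S^l$ with $l$ positive and $l(E)\geq2$, and let $D$ and $D'$ correspond to $(E,1)$ and $(E,2)$. Two applications of \ref{weights}(ii), together with \eqref{twistweight}, give $(P^c)^k\asymp S^l\asymp P$.

So we test all pairs $D,D'$ and, on success, replace $P$ by $P^c$, which is dihomeomorphic to $P$ and has one hyperplane fewer. Each test takes polynomial time apart from the query. Indeed, sending $x$ to the top cube of $G^c_x$ identifies the cubes of $P^c$ with the cubes of $P$ modulo the relations $x\sim d_i^\alpha x$ for $E_i(x)=D'$. The inverse is $\cl{x,a}\mapsto x_\sharp(a)$. Hence $P^c$ can be computed in polynomial time and is no larger than $P$. Each cube of $(P^c)^k$ has a unique representative $\cl{x,a}$ with no $a_i$ in $\{0,k_i(x)\}$, so there are $\sum_x\prod_i(2k_i(x)-1)$ cubes. We construct $(P^c)^k$ only if this is the number of cubes of $P$.

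For the reverse reduction, associate with a simple graph the one-dimensional precubical set whose vertices are the vertices and the edges of the graph and which has an edge from $v$ to $e$ whenever $v$ is an end of $e$. None of its vertices has both an incoming and an outgoing edge, so it is reduced by \ref{walls}(ii). In dimension one, twists are isomorphisms. By \ref{reduced}, two graphs are therefore isomorphic if and only if the associated realisations are dihomeomorphic.
\end{proof}

\end{document}
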